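\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\LR}{L(\mathbb{R})}
\newcommand{\FIN}{\mathrm{FIN}}
\DeclareMathOperator{\wid}{wd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

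\begin{document}

\title[A Ramsey-classification theorem for filter assignments]{A Ramsey-Classification Theorem for Filter Assignments and the Ultrafilters of $\LR[\cU]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen and Todorcevic canonized the equivalence relations on fronts on the space $\cR_1$, and so classified the ultrafilters Tukey reducible to its ultrafilter $\cU_1$. We prove a canonization theorem in which no front is given in advance. It holds for a class of topological Ramsey spaces which includes all the spaces $\cR_\alpha$, the spaces built from Fra\"{\i}ss\'e classes, and the block sequence spaces of $\FIN_k$. Assuming large cardinals, it follows that for generic $\cU$ the ultrafilters on $\om$ in $\LR[\cU]$ are exactly those Tukey reducible to $\cU$. Thus the classification for $\cU_1$ holds without the hypothesis of Tukey reducibility. For $\FIN$ the model has exactly five Tukey types, which solves a problem of Dobrinen and Todorcevic. We also show that the sets of reals in $\LR[\cU_1]$ generate exactly four models over $\LR$.
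\end{abstract}

\maketitle

\section{Overview}

In \cite{DT1}, Dobrinen and Todorcevic built the topological Ramsey space $\cR_1$ and proved a canonization theorem for equivalence relations on its fronts. They deduced that every ultrafilter Tukey reducible to the associated ultrafilter $\cU_1$ is an iterated Fubini product of members of a fixed countable list. The argument begins with a Tukey reduction. The reduction may be taken continuous, continuity supplies a front, and the canonization theorem is applied to that front. The later classifications in \cite{DT2}, \cite{DMT} and \cite{Oz} follow the same plan, and each concerns only ultrafilters assumed to lie Tukey below the given one.

The purpose of this paper is to remove that assumption. Our main theorem, Theorem \ref{thm.main}, starts from an arbitrary definable assignment of filters to the members of a Ramsey space, and shows that a front is always present. It applies to every topological Ramsey space satisfying two further axioms, which we call tame. The generic ultrafilter of a tame space need not be a p-point, and no canonization theorem has to be known for the space.

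The theorem determines all ultrafilters on $\om$ in the model $\LR[\cU]$, for $\cU$ generic. In Theorem \ref{thm.tukey} we show that they are precisely the ultrafilters Tukey reducible to $\cU$. For $\cR_1$ this extends the classification of \cite{DT1} to every ultrafilter in the model (Corollary \ref{cor.R1}). For the Milliken space it combines with a theorem of \"Ozalp to solve a problem from \cite{DT0} (Corollary \ref{cor.FIN}). Finally, Theorem \ref{thm.four} classifies arbitrary sets of reals in $\LR[\cU_1]$ up to constructibility over the reals. Besides the degrees of $\cU_0$ and $\cU_1$ there is exactly one more nontrivial degree.

The proof of the main theorem has three steps. A Fourier argument shows that every ultrafilter in the model is rapid. Applying this to a suitable quotient, we show that every ultrafilter in the model is a Laver ultrafilter. Applying that in turn to a suitable sequence of partitions, we obtain the front.

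\section{Introduction and Background}

Let $\cV$ be an ultrafilter and $D$ a directed set. We write $\cV\le_T D$, and call $\cV$ \emph{Tukey reducible} to $D$, if some monotone map from $D$ into $(\cV,\supseteq)$ has cofinal range. Filters are always directed towards their stronger members. An ultrafilter on a countable set is \emph{rapid} if for every increasing sequence of finite sets $F_n$ it has a member $Z$ with $|Z\cap F_n|\le n$ for all $n$.

\begin{defn}
An ultrafilter on a countable set is \emph{Laver} if for every sequence $(P_m)$ of finite partitions of that set, some member of the ultrafilter meets at most $m+1$ pieces of $P_m$ for each $m$.
\end{defn}

The name is due to Horvath and \"Ozalp \cite{HO}, who study the ultrafilters whose Laver forcing has the Laver property. Any fixed bound $h(m)$ may replace $m+1$. To see this, take $h$ strictly increasing and apply the bound $h(i)$ to the common refinement of the $P_m$, $m<h(i+1)$. Then shrink into a single piece of each $P_m$, $m<h(0)$.

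We recall the earlier results. Let $\mathbb T(m)$ be the tree with nodes $\langle\rangle$, $\langle m\rangle$ and leaves $\langle m,i\rangle$, $i\le m$. A member $X$ of $\cR_1$ is a sequence of blocks $X(n)\sse\mathbb T(k_n)$, where $k_0<k_1<\cdots$ and $X(n)$ is a subtree with $n+1$ leaves. The order is inclusion. A generic filter generates an ultrafilter $\cU_1$ on the leaves and, for $n\ge1$, an ultrafilter $\mathcal Y_n$ on the blocks with $n$ leaves. The projection of $\cU_1$ under $\langle m,i\rangle\mapsto m$ is a Ramsey ultrafilter $\cU_0\cong\mathcal Y_0$.

\begin{thm}[Dobrinen--Todorcevic \cite{DT1}, \cite{DT2}]\label{thm.DT}
\begin{enumerate}
\item For each function $f$ on a front $\cF$ on $X\in\cR_1$, there are $C\le X$ and a map $\varphi$, sending each $a\in\cF|C$ to a subtree of $a$, such that $f(a)=f(b)$ if and only if $\varphi(a)=\varphi(b)$.
\item Each nonprincipal $\cV\le_T\cU_1$ is isomorphic to a countable iterated Fubini product of the $\mathcal Y_n$, and is Tukey equivalent to exactly one of $\cU_0$ and $\cU_1$.
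\item For $\alpha<\om_1$, the nonprincipal Tukey types below the generic ultrafilter of $\cR_\alpha$ form a descending chain of order type $\alpha+1$.
\end{enumerate}
\end{thm}

\begin{thm}[\"Ozalp \cite{Oz}]\label{thm.Oz}
There are exactly four nonprincipal Tukey types of ultrafilters below a stable ordered-union ultrafilter on $\FIN$.
\end{thm}

In \cite{DT0}, Dobrinen and Todorcevic posed the problem of showing that, for a block-basic (that is, stable ordered-union) ultrafilter $\cU$, the whole model $\LR[\cU]$ has exactly five Tukey types of ultrafilters on countable sets. Theorem \ref{thm.Oz} and the principal type account for five. What remains is to show that there are no others. For earlier work on models of the form $\LR[\cU]$, see \cite{DPT} and \cite{LZ}.

Some hypothesis on $\LR$ is needed, since if $V=L$ then $\LR[\cU]$ satisfies the axiom of choice. We use the following one.
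\begin{enumerate}
\item[$(*)$] Either there is a supercompact cardinal, or the universe is an extension $V[G]$ by the Levy collapse $\mathrm{Col}(\om,{<}\kappa)$ of a Mahlo cardinal $\kappa$.
\end{enumerate}
By Shelah and Woodin \cite{SW}, the Levy collapse of a supercompact cardinal does not change the theory of $\LR$ with real parameters. So a statement about $\LR$ need only be proved in the second case.

In that case, call a model $M\sse V[G]$ \emph{small} if it is a generic extension of $V$ by a poset of size less than $\kappa$. Every real lies in a small model, and $V_\alpha^M$ is countable in $V[G]$ for $\alpha<\kappa$. A generic extension of a small model by a poset of size less than $\kappa$ is again small.

\begin{fact}[Solovay \cite{So}]\label{fact.sol}
Let $M$ be small, and let $R\sse H(\om_1)$ be definable in $V[G]$ from parameters in $M$. Then $R\cap M\in M$. If $R\neq\emptyset$, then $M$ contains a poset $\bQ$ of size less than $\kappa$ and a $\bQ$-name $\dot x$ such that $\dot x^K\in R$ for every $M$-generic $K\sse\bQ$ in $V[G]$.
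\end{fact}

Tame spaces are introduced in Section \ref{sec.tame}. The canonization theorem is proved in Section \ref{sec.canon} and applied in Section \ref{sec.app}.

\section{Tame topological Ramsey spaces}\label{sec.tame}

Throughout, $(\cR,\le,r)$ is a closed triple satisfying the axioms \textbf{A.1}--\textbf{A.4} of \cite[Chapter 5]{To}, with a countable set $\AR$ of finite approximations. As usual,
\[
[a,X]=\{Y\le X:a\sqsubset Y\},\qquad [n,X]=[r_n(X),X].
\]
Let $\AR|X=\{a:[a,X]\ne\emptyset\}$. Let $a^+$ be the set of one-step extensions of $a$. For $\cF\sse\AR$, let $\cF|X=\cF\cap\AR|X$. A \emph{front on $X$} is a set $\cF\sse\AR|X$ containing exactly one initial segment of each $Y\le X$. We use the axioms only through the following consequences.
\begin{enumerate}
\item[(i)] $\cR$ is the set of branches of the tree $\AR$, and $Y\le X$ if and only if every $r_n(Y)$ lies in $\AR|X$.
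\item[(ii)] (Fusion) If $Y_{n+1}\in[k_n,Y_n]$ and $k_n\to\infty$, then the $Y_n$ converge to some $Y$ with $Y\le Y_n$ for all $n$.
\item[(iii)] (Pigeonhole) If $a\in\AR|X$ and $a^+$ is finitely colored, then $a^+|Y$ is monochromatic for some $Y\in[a,X]$.
\item[(iv)] (Nash-Williams) If a front $\cF$ on $X$ is finitely colored, then $\cF|Y$ is monochromatic for some $Y\le X$.
\end{enumerate}

We regard $(\cR,\le)$ as a forcing. Write $Y\le^*X$ if every $Z\le Y$ is compatible with $X$, that is, if $Y$ forces $X$ into the generic filter.

\begin{defn}
$\cR$ is \emph{tame} if it satisfies the following two axioms.
\begin{enumerate}
\item[\bf A.5] If $Z\le X,Y$ and $a\in\AR|X\cap\AR|Y$, then there is a $Z'\in[a,X]\cap[a,Y]$ with $Z'\le^*Z$.
\item[\bf A.6] For all $a$ and $n\ge|a|$ there is an $\ell(a,n)<\om$ such that, for each $X\sqsupset a$ and each finite coloring of $a^+$, there is a $Y\in[n,X]$ for which $a^+|Y$ has at most $\ell(a,n)$ colors.
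\end{enumerate}
\end{defn}

\begin{prop}\label{prop.ex}
The spaces $\cR_\alpha$ of \cite{DT1} and \cite{DT2}, the spaces of \cite{DMT}, and the spaces of infinite block sequences in $\FIN_k$ are tame.
\end{prop}

\begin{proof}
The first two families share the following features with $\cR_1$. A member is any sequence of finite blocks at increasing levels whose $n$-th block has the $n$-th prescribed type. We have $Y\le X$ when every block of $Y$ is a sub-block of a block of $X$. Each member has sub-blocks of every type at arbitrarily high levels. The number of sub-blocks of $X(n)$ is bounded in terms of $n$.

For \textbf{A.5}, continue $a$ by sub-blocks of $Z$ to get $Z'$. All but finitely many blocks of any reduct of $Z'$ are sub-blocks of $Z$, so $Z'\le^*Z$. For \textbf{A.6}, use (iii) to find $Z\in[a,X]$ with $a^+|Z$ monochromatic, and let $Y$ be $r_n(X)$ followed by the blocks $Z(j)$, $j\ge n$. Every member of $a^+|Y$ either lies in $a^+|Z$ or is obtained by adding to $a$ one of the boundedly many sub-blocks of $r_n(X)$.

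Recall that $\FIN_k$ consists of the finitely supported $x:\om\to\{0,\dots,k\}$ which attain $k$, and that $(Tx)(i)=\max(x(i)-1,0)$. The span of a block sequence $X$ is the set of finite sums $\sum T^{e_i}X(i)$ which lie in $\FIN_k$, and $Y\le X$ means that $Y$ lies in the span of $X$. For \textbf{A.5}, continue $a$ by a tail of $Z$. For \textbf{A.6}, let $x$ range over the sums $\sum_{i<n}T^{e_i}X(i)$ with $e_i\le k$, and let $j\le k$. Color each $y$ in the span of $(X(i))_{i\ge n}$ by the list of the colors of those $a^\frown(x+T^jy)$ which belong to $a^+$. Gowers' theorem \cite{Go} gives a block subsequence $Z$ whose span is monochromatic. Let $Y=r_n(X)^\frown Z$. Every element of the span of $Y$ has the form $x+T^jy$ with $y$ in the span of $Z$. Hence $a^+|Y$ has at most $(k+1)^{n+1}$ colors.
\end{proof}

From now on $\cR$ is tame. Working below a condition, we may assume that $\cR$ has a largest member. For a generic filter $\cU$ and $a\in\AR$, let $\cU_a$ be the filter on $a^+$ generated by the sets $a^+|X$, where $X\in\cU$ and $a\in\AR|X$.

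\begin{lem}\label{lem.gen}
Forcing with $\cR$ adds no new countable sequences of ordinals. If $\cU$ is generic over $\LR$, then the following hold.
\begin{enumerate}
\item Let $X,Y,Z\in\cU$ and $a\in\AR|X\cap\AR|Y$, and let $D\in\LR$ be a dense subset of $[a,X]\cap[a,Y]$. Then there is a $Y'\in D\cap\cU$ with $Y'\le^*Z$.
\item Each $\cU_a$ is a Laver ultrafilter.
\item Let $X\in\cU$, and let $\langle X_a:a\in\AR\rangle\in\LR$ be such that $a\sqsubset X_a\in\cU$. Then there is a $Y\in\cU$ with $Y\le X$ and $Y\le X_{r_n(Y)}$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let dense open sets $D_n$ and a condition $Y_0$ be given. Choose $Z_n\le Y_n$ in $D_n$, and by \textbf{A.5} choose $Y_{n+1}\in[n,Y_n]$ with $Y_{n+1}\le^*Z_n$. The limit of the $Y_n$ forces every $Z_n$ into the generic filter. This proves the first assertion.

(1) Given $Z_0\le X,Y,Z$, use \textbf{A.5} to find $Y'\in D$ with $Y'\le^*Z_0$. Then $Y'\le^* Z$, and $Y'$ is compatible with $Z_0$. Now apply genericity.

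(2) By (1) and (iii), $\cU_a$ is an ultrafilter. Let finite partitions $P_m$ of $a^+$ be given. By \textbf{A.6} and fusion, there are densely many $Y\sqsupset a$ such that $a^+|Y$ meets at most $\ell(a,|a|+m)$ pieces of $P_m$ for each $m$. Apply (1).

(3) Take $Z\in\cU$ below $X$ with $Z\le^*X_a$ for all $a$. Given $Z_0\le Z$, use \textbf{A.5} to choose $Z_{n+1}\in[n,Z_n]$ below $X_{r_n(Z_n)}$. The limit lies below $Z_0$ and has the required property. Again apply genericity.
\end{proof}

\section{Canonization theorems for tame spaces}\label{sec.canon}

\begin{defn}
A \emph{filter assignment} gives each $X\in\cR$ a proper filter $\Phi(X)$ on $\om$ so that
\begin{enumerate}
\item $Y\le X$ implies $\Phi(X)\sse\Phi(Y)$; and
\item for all $X$ and $A\sse\om$, there is a $Y\le X$ with $A\in\Phi(Y)$ or $\om\setminus A\in\Phi(Y)$.
\end{enumerate}
\end{defn}

By the Nash-Williams theorem, each function $f:\cF\to\om$ on a front yields a filter assignment, namely $\Phi(Y)=\{A:f[\cF|Y]\sse A\}$. The main theorem says that locally there are no other definable ones.

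\begin{thm}\label{thm.main}
Assume $(*)$. Let $\cR$ be tame, let $\Phi\in\LR$ be a filter assignment, and let $X\in\cR$. Then there are $C\le X$, a front $\cF$ on $C$, and $f:\cF\to\om$ such that for every $Y\le C$, the set $f[\cF|Y]$ meets every member of $\Phi(Y)$.
\end{thm}

Thus $\Phi$ and the assignment given by $f$ never decide a set in opposite ways below $C$. For $\cR_1$, Theorem \ref{thm.DT}(1) allows us to take $f$ to be an inner map followed by an injection. We prove the theorem in the following form.

\begin{thm}\label{thm.uf}
Assume $(*)$. Let $\cR$ be tame, let $\cU$ be generic over $\LR$, and let $\cV\in\LR[\cU]$ be an ultrafilter on $\om$. Then there are a front $\cF$ on a member $C$ of $\cU$ and a map $f:\cF\to\om$ such that the sets $f[\cF|X]$, for $X\le C$ in $\cU$, form a base for $\cV$.
\end{thm}

Theorem \ref{thm.main} follows at once. Since no reals are added, $\bigcup_{Y\in\cU}\Phi(Y)$ is an ultrafilter. So some $C\le X$ forces that a particular pair $(\cF,f)$ gives a base for it, and this $C$ is as required.

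Theorem \ref{thm.uf} says that $\cR$ forces a certain statement over $\LR$. Hence we may work in $V[G]$, and we may take $\cU$ to be generic over $V[G]$.

\begin{notn}
For the rest of this section, fix a name $\dot\cV\in\LR$ for an ultrafilter on $\om$, and let $\cV$ be its value. For $X\in\cR$ let
\[
I_X=\{B\sse\om:X\Vdash B\notin\dot\cV\}.
\]
These are ideals, and $Y\le X$ implies $I_X\sse I_Y$. The map $X\mapsto I_X$ is definable in $V[G]$ from a real and ordinals. Call a small model $M$ \emph{suitable} if it contains this real, a code for $\cR$, and the sets $\cU\cap M$ and $\cV\cap M$, and if
\[
(H(\om_1)^M,\in,\cU\cap M,\cV\cap M)\prec(H(\om_1),\in,\cU,\cV).
\]
In a suitable $M$, each $\cU_a\cap M$ is a Laver ultrafilter. When working inside $M$ we write $\cU_a$ for it.
\end{notn}

The next lemma is a reflection argument of the kind used by Mathias \cite{Ma}.

\begin{lem}\label{lem.refl}
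Every real belongs to a suitable model.
\end{lem}

\begin{proof}
Let a real and a condition $Y_0$ be given. For each formula $\phi$, let $R_\phi$ be the set of pairs $(X,x)$ such that $X$ forces $(H(\om_1),\in,\dot\cU,\dot\cV)\models\phi(x)$. Since $\kappa$ is Mahlo, there is an inaccessible $\lambda<\kappa$ such that $M_0=V[G\restriction\lambda]$ contains $Y_0$ and all the reals mentioned, and $H(\om_1)^{M_0}$ is elementary in $H(\om_1)$ with the predicates $R_\phi$. In particular $\cR$ is tame in $M_0$. By Fact \ref{fact.sol}, each $R_\phi\cap M_0$ is in $M_0$.

Let $U\ni Y_0$ be $M_0$-generic for $\cR\cap M_0$. Then $M=M_0[U]$ is small and has the same reals as $M_0$. List $U$ as $\{Z_n:n<\om\}$. By Lemma \ref{lem.gen}(1), choose $Y_{n+1}\in U\cap[n,Y_n]$ with $Y_{n+1}\le^*Z_n$. The limit of the $Y_n$ forces $U\sse\dot\cU$. By density we may suppose that $U\sse\cU$. Then $\cU\cap M=U$ and $\cV\cap M\in M$.

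Let $x\in H(\om_1)^M$. Densely many conditions either force $\neg\exists y\,\phi(x,y)$ or force $\phi(x,y)$ for a particular $y$. This is also true in $M_0$, with $y\in M_0$, so $U$ contains such a condition. The Tarski--Vaught test now gives elementarity.
\end{proof}

Our first goal is rapidity. The following lemma is a form of Bogolyubov's argument; see \cite[Chapter 4]{TV}.

\begin{lem}\label{lem.three}
Let $J$ be finite, and let $S_1,S_2,S_3\sse\mathcal P(J)$ have density at least $\epsilon$. Then there are $A_i\in S_i$ with $|J\setminus(A_1\cup A_2\cup A_3)|\le4\epsilon^{-6}$.
\end{lem}

\begin{proof}
Identify $\mathcal P(J)$ with $\mathbb F_2^J$, with the uniform probability measure. Let $g_i$ be the indicator of $S_i$, and let $g=g_1*g_2*g_3=\sum_\chi\hat g_1(\chi)\hat g_2(\chi)\hat g_3(\chi)\chi$. Put $\Gamma=\{\chi:|\hat g_1(\chi)|\ge\epsilon^3/2\}$. By Parseval's identity $|\Gamma|\le4\epsilon^{-6}$. By Cauchy--Schwarz, the terms outside $\Gamma$ have sum at most $\epsilon^3/2$ in absolute value. The sum of the terms in $\Gamma$ has mean at least $\epsilon^3$ and is constant on the cosets of $\Gamma^\perp$. So $g>0$ on some coset, which is therefore contained in $S_1+S_2+S_3$. This coset is defined by at most $|\Gamma|$ linear equations. Setting the free variables to $1$ gives a member $A_1+A_2+A_3$ with at most $|\Gamma|$ zeros.
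\end{proof}

\begin{prop}\label{prop.rapid}
If $\cV$ is nonprincipal, then $\cV$ is rapid.
\end{prop}

\begin{proof}
Suppose not. Fix an increasing $\phi:\om\to\om$ such that no $Z\in\cV$ has $|Z\cap\phi(n)|\le n$ for all $n$. Put $k_0=0$. For $j\ge1$ let $\delta_j=2^{-j-k_{j-1}}$, and choose $k_j>k_{j-1}$ with $k_j\ge\phi(\sum_{1\le i\le j}4\delta_i^{-6})$. The union of the intervals $[k_j,k_{j+1})$ with $j\ge 1$ of one parity is in $\cV$. List these intervals as $J_0<J_1<\cdots$, and let $\epsilon_m$ be the $\delta_j$ belonging to $J_m$. Then
\begin{equation}\label{eq.eps}
\epsilon_m\cdot\Bigl|\prod_{i<m}\mathcal P(J_i)\Bigr|\le2^{-m}.
\end{equation}
Call $Z\sse\bigcup_mJ_m$ \emph{thin} if $|Z\cap J_m|\le4\epsilon_m^{-6}$ for all $m$. A thin set satisfies $|Z\cap\phi(n)|\le n$ for all $n$, so it is not in $\cV$.

Identify subsets of $\bigcup_mJ_m$ with elements of $\prod_m\mathcal P(J_m)$. Take a suitable $M$ containing the sequences $(J_m)$ and $(\epsilon_m)$, and take $A$ random over $M$ in this product. Passing to the complement if necessary, assume $A\notin\cV$. Choose $X\in\cU$ such that $I_X$ contains $A$, the complement of $\bigcup_mJ_m$, all finite sets and all thin sets. A \emph{slalom} is a sequence of sets $S_m\sse\mathcal P(J_m)$ of density at most $(m+1)2^{-m}$.

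\begin{claim}\label{cl.laver}
There is a $Y\le X$ such that $M[Y]$ is small and, for every slalom $(S_m)\in M[Y]$, we have $A(m)\notin S_m$ for all large $m$.
\end{claim}

\begin{proof}
In $M$, let $\mathbb L$ be the Laver forcing whose conditions are subtrees of $\AR$ with a stem, in which every node $t$ extending the stem has $\cU_t$-many successors. We use two standard facts about such forcings (compare \cite{JS}). First, for dense open $D$, give rank $0$ to the stems of members of $D$, and give $t$ rank at most $\xi$ if $\cU_t$-many of its successors have smaller rank. Then every node has a rank. Second, a name for an element of a finite set is decided, for each $t$, by some condition with stem $t$. The value at $t$ equals the value at $\cU_t$-many successors.

Each node $t$ of $\AR|X$ has $\cU_t$-many successors in $\AR|X$. So by descending in rank, any condition with stem in $\AR|X$ can be extended into $D$ with stem still in $\AR|X$. Hence there is an $M$-generic branch $Y\le X$.

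Let $\dot S$ name a slalom, let $T$ be a condition, and let $S^t_m$ be the value of $\dot S_m$ at $t$. List the nodes of $T$ extending its stem as $t_j$. Since $\cU_{t_j}$ is Laver, we may thin the successors $u$ of $t_j$ so that $S^u_m=S^{t_j}_m$ for $m\le j$, and so that $S^u_m$ takes at most $m+1$ values for every $m$. On the resulting tree, $S^t_m$ takes at most $1+m(m+1)\le(m+1)^2$ values, and the tree forces $\dot S_m$ to be one of them. Thus each slalom in $M[Y]$ is covered by a sequence in $M$ of sets of density at most $(m+1)^32^{-m}$. These densities are summable and $A$ is random over $M$, so the claim follows.
\end{proof}

Apply Fact \ref{fact.sol} over $N=M[Y]$. We obtain a poset $\bQ\in N$ and a name $\dot A$, all of whose generic values belong to $I_Y$ and eventually avoid every slalom in $N$.

Work in $N$. A \emph{node} is an element of some $\prod_{i<m}\mathcal P(J_i)$. A \emph{predictor} $\pi$ assigns to each node $t$ a set $\pi(t)\sse\mathcal P(J_{|t|})$ of density at most $\epsilon_{|t|}$. Say that $A'$ \emph{evades $\pi$ from $t$} if $t\sqsubset A'$ and $A'(m)\notin\pi(A'\restriction m)$ for all $m\ge|t|$. Call $(t,q)$ \emph{alive} if for every predictor $\pi$, some extension of $q$ forces that $\dot A$ evades $\pi$ from $t$.

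\begin{claim}\label{cl.alive}
Each $q\in\bQ$ forces that $(\dot A\restriction m,q)$ is alive for all large $m$.
\end{claim}

\begin{proof}
For each $t$ such that $(t,q)$ is not alive, choose a predictor $\pi_t$ witnessing this. Let $S_m$ be the union of the sets $\pi_t(u)$ with $t\sqsubseteq u$ and $|u|=m$. By \eqref{eq.eps} this is a slalom. Let $A'$ be a generic value below $q$, and suppose $A'$ avoids $S_m$ for all $m\ge m_0$. If $t=A'\restriction m$ with $m\ge m_0$ and $(t,q)$ is not alive, then $A'$ evades $\pi_t$ from $t$. Some extension of $q$ forces this, which is a contradiction.
\end{proof}

Suppose $(t,q)$ is alive and $D$ is dense open. Give rank $0$ to those $u\sqsupset t$ for which $(u,q')$ is alive for some $q'\le q$ in $D$. Give $u\sqsupseteq t$ rank at most $n+1$ if the set of its successors of rank at most $n$ has density greater than $\epsilon_{|u|}$. We assert that $t$ has a rank. If not, let $\pi(u)$ be the set of ranked successors of $u$ when $u\sqsupseteq t$ is unranked, and let it be empty otherwise. Some $q'\le q$ in $D$ forces that $\dot A$ evades $\pi$ from $t$. Then $q'$ forces that no $\dot A\restriction m$, $m\ge |t|$, has a rank. This contradicts Claim \ref{cl.alive} for $q'$.

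Return to $V[G]$, and list the dense open subsets of $\bQ$ in $N$. Start from an alive pair $(t_0,q_0)$, and descend in rank to meet these sets one after another. This builds a tree with stem $t_0$ in which each node $u\sqsupseteq t_0$ has a set of successors of density greater than $\epsilon_{|u|}$. Along each branch $A'$ there are alive pairs $(t_i,q_i)$ with $t_i\sqsubset A'$ and $|t_i|\to\infty$, such that the $q_i$ decrease and generate an $N$-generic filter. Since $q_i$ is compatible with $t_i\sqsubset\dot A$, the value of $\dot A$ under this filter is $A'$. So every branch belongs to $I_Y$.

Using Lemma \ref{lem.three} level by level, choose three branches which cover $\bigcup_{m\ge|t_0|}J_m$ except for a thin set. Then $\om\in I_Y$, a contradiction.
\end{proof}

The two remaining steps share a lemma, for which we now prepare. Let $M$ be suitable. Below, $\beta\om$ is computed in $M$, and $\ol O$ is the clopen set determined by $O\in\mathcal P(\om)\cap M$.

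\begin{defn}
A \emph{setting} is a pair $(\cS,\langle\Sigma_a:a\in\AR\rangle)\in M$ which satisfies the following in $M$.
\begin{enumerate}
\item[(S1)] $\cS$ is a family of closed subsets of $\beta\om$, closed under finite unions and under intersections with clopen sets.
\item[(S2)] $\om\sse\Sigma_a\sse\bigcup\cS$, and $e\cap\Sigma_a$ is closed for each $e\in\cS$.
\item[(S3)] If $x_u\in\Sigma_u$ for all $u\in a^+$, then $\lim_{u\to\cU_a}x_u\in\Sigma_a$.
\end{enumerate}
A family $\mathcal Z\sse\cS$ is \emph{wide} if each member of $\cS$ is disjoint from some member of $\mathcal Z$. A set $B\sse\om$, not necessarily in $M$, \emph{absorbs} $e$ if $e\sse\ol O$ for some $O\in M$ with $O\sse B$. It is \emph{absorbing} if it absorbs a member of every wide family in $M$.
\end{defn}

Suppose we have a setting and an absorbing set $B\notin\cV$. Take $X\in\cU$ with $B\in I_X$. The pair $(X,B)$ has these properties:
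\begin{enumerate}
\item[(a)] $B\in I_X$;
\item[(b)] $B$ is absorbing;
\item[(c)] for each $a\in\AR|X$, the set $a^+|X$ meets every member of $\cU_a\cap M$.
\end{enumerate}
By Fact \ref{fact.sol}, there are $\bQ\in M$ and names $\dot X,\dot B$ all of whose generic values satisfy (a)--(c). List the dense open subsets of $\bQ$ in $M$ as $D_n$, $n<\om$.

\begin{lem}\label{lem.block}
In this situation there is a map $b:\bQ\to\cS$ in $M$ with the following properties.
\begin{enumerate}
\item If $e\in\cS$ is disjoint from $b(q)$, then some extension of $q$ forces that $\dot B$ absorbs $e$. If $O\in M$ and $q\Vdash O\sse\dot B$, then $b(q)\cap\ol O=\emptyset$.
\item Let $q\Vdash a\in\AR|\dot X$ and $k,n<\om$. Let $H,C\in M$ be subsets of $\om$ such that $H\neq\emptyset$, $\ol C\in\cS$, and $b(q)$ is disjoint from both $\ol C$ and $\Sigma_a\cap\ol H$. Then for $\cU_a$-many $u$ there is a finite set $Q\sse D_n$ of extensions of $q$ such that:
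\begin{itemize}
\item each $q'\in Q$ forces $u\in\AR|\dot X$ and $C\sse\dot B$;
\item for each $e\sse\ol H$ of size at most $k$, some $q'\in Q$ has $b(q')\cap\Sigma_u\cap e=\emptyset$.
\end{itemize}
\item Let $Y\in\cR$, and let $q_0\ge q_1\ge\cdots$ satisfy $q_{n+1}\in D_n$ and $q_n\Vdash r_n(Y)\in\AR|\dot X$. If $E\sse\om$ and no $q_n$ forces an element of $E$ out of $\dot B$, then $E\in I_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work in $M$. By (b), the family of those $e\in\cS$ which $q$ forces not to be absorbed is not wide. Choose $e_q\in\cS$ meeting all its members. Let $F_q=\{x\in\om:q\Vdash x\in\dot B\}$, and put $b(q)=e_q\setminus\ol{F_q}$. If $e\in\cS$ misses $b(q)$, then $e\setminus\ol{F_q}$ misses $e_q$. So some extension of $q$ forces $e\setminus\ol{F_q}$, and hence $e$, to be absorbed. The second assertion is clear.

(2) Work in $M$. Say that $q'$ \emph{serves} $u\in a^+$ and $(x_1,\dots,x_k)\in\ol H^{\,k}$ if $q'\le q$ is in $D_n$, forces $u\in\AR|\dot X$ and $C\sse\dot B$, and no $x_i$ lies in $b(q')\cap\Sigma_u$. For fixed $q'$ and $u$, the set of tuples served is open by (S2). By compactness it suffices to show that for $\cU_a$-many $u$, every tuple is served.

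Suppose instead that for $\cU_a$-many $u$ some tuple $(x_i(u))_i$ is not served. We may assume that $L=\{i:x_i(u)\in\Sigma_u\}$ does not depend on $u$. For $i\in L$, the limit $y_i=\lim_{u\to\cU_a}x_i(u)$ lies in $\Sigma_a\cap\ol H$ by (S3), so $y_i\notin b(q)$. By (S1) and (S2), some $e\in\cS$ disjoint from $b(q)$ contains $\ol C$ and all these $y_i$. By (1), there are $q_1\le q$ and $O\in M$ with $e\sse\ol O$ and $q_1\Vdash O\sse\dot B$.

For $\cU_a$-many $u$, the unserved tuple has $x_i(u)\in\ol O$ for all $i\in L$. By (c), some $q'\le q_1$ in $D_n$ forces one of these $u$ into $\AR|\dot X$. Since $b(q')\cap\ol O=\emptyset$, the condition $q'$ serves $u$ and $(x_i(u))_i$. This is a contradiction.

(3) The $q_n$ generate an $M$-generic filter. Let $X'$ and $B'$ be the values of the names. Then $Y\le X'$ and $E\sse B'$. By (a), $B'\in I_{X'}\sse I_Y$.
\end{proof}

\begin{prop}\label{prop.laver}
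$\cV$ is a Laver ultrafilter.
\end{prop}

\begin{proof}
Let $(P_m)$ be finite partitions of $\om$, without loss of generality each refining the last. Let $\wid_m(O)$ be the number of pieces of $P_m$ which meet $O$, and define the ideal
\[
\cJ=\{O\sse\om:\wid_m(O)/2^m\to0\}.
\]
If some $O\in\cJ$ is in $\cV$, then intersecting $O$ with a piece of a sufficiently late partition gives a member of $\cV$ with $\wid_m\le2^m$ for all $m$. This bound suffices. So suppose that $\cJ\cap\cV=\emptyset$, and fix $X_0\in\cU$ with $\cJ\sse I_{X_0}$.

Take a suitable $M$ containing $(P_m)$. Let $\cS=\{\ol O:O\in\cJ\cap M\}$, and let $\Sigma_a=\bigcup\cS$ for all $a$. Then (S1) and (S2) are clear. To check (S3) in $M$, list $a^+$ as $\{u_i\}$ and choose $O_i\in\cJ\cap x_{u_i}$. Choose $m_i$ so that $\wid_m(O_i)\le2^{m-i}$ for $m\ge m_i$, and shrink $O_i$ within $x_{u_i}$ to lie in one piece of $P_{m_i}$. Since $\cU_a$ is Laver, there is a $W\in\cU_a$ such that for each $m$, at most $m+1$ pieces of $P_m$ belong to some $x_u$, $u\in W$. The set $O=\bigcup_{u_i\in W}O_i$ belongs to $\lim x_u$, and
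\[
\wid_m(O)\le m+1+\sum_{i:\,m_i\le m}\wid_m(O_i).
\]
By dominated convergence, $O\in\cJ$.

Next, list the wide families in $M$. Build two disjoint sets in $\om$ steps, keeping both in $\cJ\cap M$ at each step. At each step add to the first set, and then to the second, some $O$ disjoint from both with $\ol O$ in the current family. The two resulting sets are absorbing, and one of them is not in $\cV$. So Lemma \ref{lem.block} applies. Write $b(q)=\ol{O_q}$.

We construct $a_n\in\AR|X_0$ of length $n$, finite sets $Q_n$ of conditions forcing $a_n\in\AR|\dot X$, sets $\Lambda_n\in\cJ\cap M$ containing $O_q$ for all $q\in Q_n$, and finite partitions $\cC_n$ of $\Lambda_n$. Begin with $Q_0=\{1\}$, $\Lambda_0=O_1$ and the trivial partition.

At step $n$, apply Lemma \ref{lem.block}(2) with $H=\om\setminus\Lambda_n$ and $k=n+1$, to each $q\in Q_n$ and each union $C$ of members of $\cC_n$ which is disjoint from $O_q$. Choose $a_{n+1}\in a_n^+|X_0$ which works for all these finitely many instances, and let $Q_{n+1}$ be the union of the finite sets obtained. Put $\Lambda_{n+1}=\Lambda_n\cup\{n\}\cup\bigcup_{q\in Q_{n+1}}O_q$. Form $\cC_{n+1}$ by adding to $\cC_n$ the atoms into which the sets $O_q$, $q\in Q_{n+1}$, cut $\Lambda_{n+1}\setminus\Lambda_n$.

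Let $Y\le X_0$ be the limit of the $a_n$. The family $\cC=\bigcup_n\cC_n$ partitions $\om$ into members of $I_Y$. So $Y$ forces that the image of $\dot\cV$ on $\cC$ is a nonprincipal ultrafilter in $\LR[\dot\cU]$. Proposition \ref{prop.rapid} holds for every name and every generic filter, so this image is forced to be rapid. Hence there is a union $E\notin I_Y$ of members of $\cC$ which uses at most $n$ members of $\cC_n$ for each $n$.

We choose decreasing $q_n\in Q_n$ with $O_{q_n}\cap E=\emptyset$. The condition $q_0=1$ qualifies because $E\cap\Lambda_0=\emptyset$. Given $q_n$, let $C=E\cap\Lambda_n$. Pick one integer from each of the at most $n+1$ members of $\cC_{n+1}\setminus\cC_n$ used by $E$. By construction, some $q_{n+1}\le q_n$ in $Q_{n+1}\cap D_n$ forces $C\sse\dot B$, and $O_{q_{n+1}}$ omits these integers. Then $O_{q_{n+1}}$ is disjoint from the atoms containing them. By Lemma \ref{lem.block}(1) it is also disjoint from $C$, and so it is disjoint from $E$.

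Since $q_{n+1}\Vdash E\cap\Lambda_n\sse\dot B$ for all $n$, Lemma \ref{lem.block}(3) gives $E\in I_Y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.uf}]
Let $\cF$ be a set of extensions of $a$ containing exactly one initial segment of each $X\sqsupset a$, and let $f:\cF\to\om$. The tree of nodes between $a$ and $\cF$ is well-founded. For $t\in\cF$ let $\cW_t$ be the principal ultrafilter at $f(t)$, and for the other nodes let $\cW_t=\lim_{u\to\cU_t}\cW_u$. Let $\Sigma_a^*$ be the set of all ultrafilters $\cW_a$ obtained in this way.

It suffices to show that $\cV\in\Sigma^*_\emptyset$. Indeed, suppose $\cV=\cW_\emptyset$ for some $(\cF,f)$, and let $X\in\cU$. Induction on the tree shows that $f[\cF|X]\in\cW_t$ for every node $t\in\AR|X$, so $f[\cF|X]\in\cV$. By the Nash-Williams theorem and genericity, each $A\sse\om$ contains or is disjoint from one of these sets. Hence they form a base for $\cV$.

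Suppose then that $\cV\notin\Sigma^*_\emptyset$. Take a suitable $M$, and let $\Sigma_a$ be $\Sigma_a^*$ as computed in $M$. By elementarity, $\cV\cap M\notin\Sigma_\emptyset$. Let $\cS$ be the family of finite subsets of $\beta\om$. This is a setting: to get (S3), take the union of the fronts for the $x_u$.

List as $\mathcal Z_m$ the wide families in $M$ which do not contain $\emptyset$. Each $\mathcal Z_m$ has $m+2$ pairwise disjoint members. Choose a finite partition of $\om$ in $M$ such that these members lie in the closures of $m+2$ different pieces. By Proposition \ref{prop.laver}, some $Z\in\cV$ meets at most $m+1$ pieces of the $m$-th partition, for each $m$. Then $B=\om\setminus Z$ is absorbing and is not in $\cV$. So Lemma \ref{lem.block} applies.

The finite set $b(1)\cap\Sigma_\emptyset$ does not contain $\cV\cap M$. Hence it lies in $\ol O$ for some $O\in M\setminus\cV$. Fix $X_0\in\cU$ with $O\in I_{X_0}$. We construct $a_n\in\AR|X_0$ of length $n$, finite sets $Q_n$ of conditions forcing $a_n\in\AR|\dot X$, and finite partitions $P_n\in M$ of $\om$. Begin with $Q_0=\{1\}$ and $P_0=\{O,\om\setminus O\}$.

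At step $n$, apply Lemma \ref{lem.block}(2) with $C=\emptyset$ and $k=n+2$, to each $q\in Q_n$ and each nonempty union $H$ of pieces of $P_n$ with $b(q)\cap\Sigma_{a_n}\cap\ol H=\emptyset$. Choose $a_{n+1}\in a_n^+|X_0$ which works for all these instances, and let $Q_{n+1}$ be the union of the finite sets obtained. Let $P_{n+1}$ refine $P_n$ so that the closure of each piece contains at most one point of the finite set $e_n=\bigcup_{q\in Q_{n+1}}b(q)$.

Let $Y\le X_0$ be the limit of the $a_n$. By Proposition \ref{prop.laver}, $Y$ forces that $\dot\cV$ is Laver. So there is an $E\notin I_Y$ which meets at most $n+1$ pieces of $P_n$ for each $n$. Let $H_n$ be the union of these pieces. Since $O\in I_Y$, we have $H_0=\om\setminus O$.

We choose decreasing $q_n\in Q_n$ with
\[
b(q_n)\cap\Sigma_{a_n}\cap\ol{H_n}=\emptyset.
\]
This holds for $q_0=1$. Given $q_n$, the set $e_n\cap\ol{H_{n+1}}$ has at most $n+2$ points and lies in $\ol{H_n}$. The instance for $q_n$ and $H_n$ therefore supplies $q_{n+1}\in D_n$.

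If $x\in E$, then $x\in\Sigma_{a_n}\cap\ol{H_n}$, and so $x\notin b(q_n)$. By Lemma \ref{lem.block}(1), $q_n$ does not force $x$ out of $\dot B$. Lemma \ref{lem.block}(3) now gives $E\in I_Y$, a contradiction.
\end{proof}

\section{The ultrafilters of $\LR[\cU]$ in terms of the Tukey ordering}\label{sec.app}

In this section we assume $(*)$. We take $\cU$ to be generic over $\LR$, and work in a model of ZFC which contains $\cU$ and has the same reals as $\LR$. The first lemma is a variant of the continuity theorem for cofinal maps in \cite{DT0}.

\begin{lem}\label{lem.cont}
If $\psi:\cU\to\cV$ is monotone and cofinal, then there is a monotone $\psi':\cU\to\cV$ in $\LR[\cU]$ with $\psi'(X)\sse\psi(X)$ for all $X$.
\end{lem}

\begin{proof}
By Lemma \ref{lem.gen}(1), the members of $\cU$ extending $a$ form a directed set. So there is an $X_a\sqsupset a$ in $\cU$ for which $\psi(X_a)\cap|a|$ is least under inclusion. Call this set $p(a)$. The function $p$ is coded by a real. Let $\psi'(X)=\bigcup\{p(a):a\in\AR|X\}$. If $a\in\AR|X$, then $\cU$ meets $[a,X]$, so $p(a)\sse\psi(X)$. If $Y\le X$ is given by Lemma \ref{lem.gen}(3), then $\psi(Y)\cap n\sse p(r_n(Y))$ for all $n$. Hence $\psi(Y)\sse\psi'(X)\sse\psi(X)$.
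\end{proof}

\begin{thm}\label{thm.tukey}
Let $\cR$ be tame. An ultrafilter $\cV$ on $\om$ belongs to $\LR[\cU]$ if and only if $\cV\le_T\cU$. Moreover, Tukey reducibility between such ultrafilters is the same in $\LR[\cU]$ as in the universe.
\end{thm}

\begin{proof}
If $\cV\in\LR[\cU]$, then Theorem \ref{thm.uf} gives a monotone cofinal map $X\mapsto f[\cF|X]$. If $\cV\le_T\cU$, then $\cV$ is generated by the range of the map $\psi'$ of Lemma \ref{lem.cont}, so $\cV\in\LR[\cU]$.

Now let $\theta:\cW\to\cV$ be monotone and cofinal, where $\cW\in\LR[\cU]$. Take a monotone cofinal $\chi:\cU\to\cW$ in $\LR[\cU]$, and apply Lemma \ref{lem.cont} to $\psi=\theta\circ\chi$. The map
\[
B\mapsto\bigcup\{\psi'(X):X\in\cU,\ \chi(X)\sse B\}
\]
lies in $\LR[\cU]$ and is monotone. It sends $B\in\cW$ to a member of $\cV$ contained in $\theta(B)$, so it is cofinal.
\end{proof}

In the examples of Proposition \ref{prop.ex} that we consider next, $\cU$ is a base for the associated ultrafilter, so the two have the same Tukey type and generate the same model. Theorems \ref{thm.DT} and \ref{thm.Oz} now give the following corollaries.

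\begin{cor}\label{cor.R1}
Every nonprincipal ultrafilter on $\om$ in $\LR[\cU_1]$ is isomorphic to a countable iterated Fubini product of the $\mathcal Y_n$, and is Tukey equivalent to $\cU_0$ or to $\cU_1$. More generally, if $\cU$ is generic for $\cR_\alpha$, then the nonprincipal Tukey types of ultrafilters on $\om$ in $\LR[\cU]$ form a descending chain of order type $\alpha+1$.
\end{cor}

\begin{cor}\label{cor.FIN}
If $\cU$ is generic for the space of infinite block sequences in $\FIN$, then $\LR[\cU]$ has exactly five Tukey types of ultrafilters on countable sets.
\end{cor}

Under sufficiently strong large cardinal hypotheses, every stable ordered-union ultrafilter is generic over $\LR$ for this space, by Di Prisco, Mijares and Nieto \cite{DMN}. So Corollary \ref{cor.FIN} solves the problem from \cite{DT0}.

We finish by passing from ultrafilters to arbitrary sets of reals in $\LR[\cU_1]$. Here a new object appears, the \emph{cut}
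\[
\cK=\bigl\{h\in\om^\om:\{\langle m,i\rangle:h(m)\le i\}\in\cU_1\bigr\}.
\]
Note that $\cK$ determines $\cU_0$.

\begin{thm}\label{thm.four}
Suppose there is a supercompact cardinal. For each set of reals $S\in\LR[\cU_1]$, the model $\LR[S]$ is exactly one of
\[
\LR\subsetneq\LR[\cU_0]\subsetneq\LR[\cK]\subsetneq\LR[\cU_1].
\]
\end{thm}

\begin{proof}
Identify members of $\cR_1$ with their sets of leaves. For a set $E$ of leaves, let $E_m=\{i:\langle m,i\rangle\in E\}$ be its $m$-th level, and call $E$ \emph{large} if the sizes $|E_m|$ are unbounded. Since $\cR_1$ is dense among the large sets, we treat all large sets as conditions. Let the \emph{$j$-th invariant} of a generic ultrafilter, for $j=0,1,2,3$, be respectively $\emptyset$, its projection, its cut, and itself.

Split each $Y\in\cR_1$ into two large sets $Y^0_j,Y^1_j$ in three ways. For $j=1$, take the even-numbered and the odd-numbered blocks. For $j=2$, take the lower and the upper half of each block. For $j=3$, take the leaves in even and in odd positions of each block.

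Fix a name $\dot S$ for $S$. Call two conditions \emph{separated} if, for some real $x$, one forces $x\in\dot S$ and the other forces $x\notin\dot S$. Sets of reals in $\LR$ are universally Baire (see \cite{SW} and \cite{FMW}). So they have the property of Baire in the Ellentuck topology of $\cR_1$, and are Ramsey by the Abstract Ellentuck Theorem \cite{To}. Hence there are densely many $X$ such that, for each $j\in\{1,2,3\}$, the pair $Y^0_j,Y^1_j$ is separated either for all $Y\le X$ or for none. For such an $X$, let $j$ be the largest index for which the pairs are separated, and let $j=0$ if there is none.

Choose $X'\le X$ which is sparse in the following sense. Within the level of $X'(n)$, there are at least $2n+2$ leaves of $X$ before, after, and between any two of the leaves of $X'$. Also, below that level and above the level of $X'(n-1)$ (if $n>0$), $X$ has a block with at least $2n+2$ leaves. By density we may assume that $X'\in\cU_1$.

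\begin{claim}\label{cl.inv}
Two generic ultrafilters $\cW,\cW'$ containing $X'$ give the same value to $\dot S$ if and only if they have the same $j$-th invariant.
\end{claim}

\begin{proof}
Suppose the invariants agree but the values differ. Then $j<3$, and there are disjoint separated sets $E\in\cW$ and $E'\in\cW'$ contained in $X$. We find $Y\le X$ such that one of $Y^0_{j+1},Y^1_{j+1}$ lies in $E$ and the other in $E'$. This contradicts the choice of $j$.

If $j=0$, take blocks from $E$ and $E'$ alternately. If $j=1$, the projections agree, so $\min(|E_m|,|E'_m|)$ is unbounded. At each level, the lower half of one of $E_m,E'_m$ precedes the upper half of the other, and we keep levels at which the same alternative holds. If $j=2$, it suffices that the number of alternations between $E_m$ and $E'_m$ be unbounded. Otherwise, finitely many functions cut each level into intervals, none of which meets both $E$ and $E'$. As the cuts agree, the leaves lying between some two consecutive functions form a set in $\cW\cap\cW'$. This set meets $E$ and $E'$ on disjoint sets of levels, although the projections agree.

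Conversely, suppose the invariants differ. Choose disjoint $E\in\cW$ and $E'\in\cW'$ inside $X'$. If $j=1$, let them use disjoint sets of levels. If $j=2$, let $E_m$ lie below $E'_m$ for all $m$, exchanging $\cW$ and $\cW'$ if necessary. By genericity, we may assume that the $n$-th nonempty level of each has at most $\sqrt n+1$ leaves. Sparseness lets us pad $E\cup E'$ with leaves of $X$, and with extra blocks when $j=1$, to obtain $Y\le X$ with $E\sse^*Y^0_j$ and $E'\sse^*Y^1_j$. These two sets are separated, so the values of $\dot S$ differ.
\end{proof}

Let $S'$ be the $j$-th invariant of $\cU_1$. Collapse $\mathcal P(\mathbb R)\cap\LR$ to be countable. In the resulting extension of $\LR[S]$, by $\Sigma^1_1$-absoluteness, there is a generic $\cW\ni X'$ giving $\dot S$ the value $S$. By Claim \ref{cl.inv}, every such $\cW$ has invariant $S'$. Homogeneity of the collapse gives $S'\in\LR[S]$. In the same way $S\in\LR[S']$.

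It remains to see that the four models differ. Otherwise, for some $j\ge1$, a condition $X$ forces that the $j$-th invariant is given by a fixed definition from the $(j-1)$-st and parameters in $\LR$. Take a generic $\cW\ni X^0_j$. It suffices to find a generic $\cW'\ni X^1_j$ with the same $(j-1)$-st invariant, since the $j$-th invariants then differ. For $j=1$ any $\cW'$ will do. For $j=2$, move $\cW$ by the map shifting the lower half of each block of $X$ onto the upper half. For $j=3$, use the map sending each leaf of $X$ to the next one in its block. Apart from one leaf per level, these maps are level-preserving bijections from $X^0_j$ to $X^1_j$, so they preserve genericity and the projection. The second moves at most one leaf per level across any given function $h$, so it also preserves the cut.
\end{proof}

\begin{rem}
We have not proved Theorem \ref{thm.main} for every topological Ramsey space. Axiom \textbf{A.5} makes each $\cU_a$ an ultrafilter, and \textbf{A.6} makes it Laver. We do not know whether either axiom can be dropped, or whether an inaccessible cardinal can replace the Mahlo cardinal in $(*)$.
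\end{rem}

\begin{thebibliography}{99}

\bibitem{DMN} C. Di Prisco, J. G. Mijares and J. Nieto, \emph{Local Ramsey theory: an abstract approach}, Math. Log. Quart. \textbf{63} (2017), 384--396.

\bibitem{DPT} C. Di Prisco and S. Todorcevic, \emph{Perfect-set properties in $L(\mathbb R)[U]$}, Adv. Math. \textbf{139} (1998), 240--259.

\bibitem{DMT} N. Dobrinen, J. G. Mijares and T. Trujillo, \emph{Topological Ramsey spaces from Fra\"{\i}ss\'e classes, Ramsey-classification theorems, and initial structures in the Tukey types of p-points}, Arch. Math. Logic \textbf{56} (2017), 733--782.

\bibitem{DT0} N. Dobrinen and S. Todorcevic, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.

\bibitem{DT1} N. Dobrinen and S. Todorcevic, \emph{A Ramsey-classification theorem and its application in the Tukey theory of ultrafilters}, arXiv:1111.6705.

\bibitem{DT2} N. Dobrinen and S. Todorcevic, \emph{A new class of Ramsey-classification theorems and their applications in the Tukey theory of ultrafilters}, arXiv:1205.5909.

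\bibitem{FMW} Q. Feng, M. Magidor and W. H. Woodin, \emph{Universally Baire sets of reals}, Set Theory of the Continuum, Springer, 1992, 203--242.

\bibitem{Go} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. \textbf{13} (1992), 141--151.

\bibitem{HO} S. Horvath and T. \"Ozalp, \emph{Laver ultrafilters}, arXiv:2602.01478.

\bibitem{JS} H. Judah and S. Shelah, \emph{$\Delta^1_2$-sets of reals}, Ann. Pure Appl. Logic \textbf{42} (1989), 207--223.

\bibitem{LZ} P. B. Larson and J. Zapletal, \emph{Geometric Set Theory}, American Mathematical Society, 2020.

\bibitem{Ma} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{Oz} T. \"Ozalp, \emph{Initial Tukey structure below a stable ordered-union ultrafilter}, arXiv:2410.04326.

\bibitem{SW} S. Shelah and W. H. Woodin, \emph{Large cardinals imply that every reasonably definable set of reals is Lebesgue measurable}, Israel J. Math. \textbf{70} (1990), 381--394.

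\bibitem{So} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{To} S. Todorcevic, \emph{Introduction to Ramsey Spaces}, Princeton University Press, 2010.

\end{thebibliography}

\end{document}
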